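\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\dl}{\mathrm{dl}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ov}{\overline}

\begin{document}
\title{Derived length and the spread of character degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degree ratio of a nonabelian finite group is the quotient of its largest irreducible character degree by its smallest nonlinear one. Isaacs proved that a solvable group with degree ratio $r$ has derived length at most $3+4\log_2 r$. We show that the largest derived length of a solvable group with degree ratio at most $r$ is in fact $5\log_9\log_2(2r)+O(1)$. More strongly, if the nonlinear degrees lie between $m$ and $m^x$, then the derived length is at most $5\log_9x+O(1)$, uniformly in $m$. From this we derive a new inequality of Taketa type: the derived length is at most a constant times the number of intervals $[y,y^2]$ needed to cover the set of degrees. All of these bounds extend to solvable normal subgroups of arbitrary finite groups.
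\end{abstract}

\section{Introduction}

Let $G$ be a finite group, and write $\Irr(G)$ for its set of complex irreducible characters and $\cd(G)$ for the set of their degrees. When $G$ is solvable, write $\dl(G)$ for its derived length. This paper asks how widely the numbers in $\cd(G)$ must be spread if $\dl(G)$ is large.

The classical results bound $\dl(G)$ by counting degrees. Taketa \cite{Taketa} showed that $\dl(G)\le|\cd(G)|$ for monomial groups. For all solvable groups, Isaacs \cite{I75} obtained the bound $3|\cd(G)|-2$, and Gluck \cite{Gluck1} the bound $2|\cd(G)|$. Isaacs and Knutson \cite{IK} later studied a relative version of the problem, in which one fixes a solvable normal subgroup $N$ and considers
\[ \Irr(G|N)=\{\chi\in\Irr(G): N\not\le\ker\chi\}\qquad\text{and}\qquad \cd(G|N)=\{\chi(1):\chi\in\Irr(G|N)\}.\]
It is conjectured that $\dl(G)$ is bounded by a logarithmic function of $|\cd(G)|$. Keller has proved such a bound for the quotient of $G$ by its Fitting subgroup \cite{K02}, and recently for normally monomial $p$-groups of maximal class \cite{K26}. For general $p$-groups the conjecture is open.

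A second line of work uses the sizes of the degrees. If $G$ is nonabelian, let $b(G)$ be its largest degree and $m(G)$ its smallest nonlinear degree, and define the \emph{degree ratio} $\rat(G)=b(G)/m(G)$. A doubly logarithmic bound for $\dl(G)$ in terms of $b(G)$ follows from theorems of Gluck \cite{Gluck2} and Glasby \cite{Glasby}, and Moret\'o \cite{Moreto} has given bounds in terms of other invariants of $\cd(G)$. A bound in terms of $b(G)$ gives none in terms of $\rat(G)$, since $b(G)$ can be arbitrarily large when $\rat(G)=1$. Nevertheless, Isaacs \cite{I09} proved in 2009 that every nonabelian solvable group satisfies
\begin{equation}\label{isaacs} \dl(G)\le 3+4\log_2\rat(G).\end{equation}
Cossey and Nguyen \cite{CN} subsequently showed that $\rat(G)$ also restricts the nonabelian composition factors of an arbitrary finite group. As far as we know, (\ref{isaacs}) has remained the best bound valid for all solvable groups, and the correct order of growth was not known. Our first theorem determines it up to an additive constant. Here and below, $\log$ without a subscript means $\log_2$.

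\begin{theorem}\label{ratio}
There is an absolute constant $C$ such that every solvable normal subgroup $N$ of a nonabelian finite group $G$ satisfies
\[ \dl(N)\le 5\log_9\log\bigl(2\,\rat(G)\bigr)+C.\]
Conversely, for every $r\ge1$ there is a nonabelian solvable group $G$ with $\rat(G)\le r$ and $\dl(G)\ge 5\log_9\log(2r)-5$.
\end{theorem}

The upper bound comes from an inequality in which only the ratio of the \emph{logarithms} of the extreme degrees appears. Note that $\cd(G|G')$ is the set of nonlinear degrees of $G$.

\begin{theorem}\label{spread}
There is an absolute constant $C$ with the following property. Let $N$ be a nonabelian solvable normal subgroup of a finite group $G$, and let $m$ and $b$ be the least and greatest elements of $\cd(G|N')$. Then
\[ \dl(N)\le 5\log_9\left(\frac{\log b}{\log m}\right)+C.\]
If $N$ is nilpotent, then $\dl(N)<\log\left(\frac{\log b}{\log m}\right)+8$.
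\end{theorem}

Both inequalities are sharp apart from their additive constants. Theorem \ref{spread} says that a large derived length forces the extreme degrees to be far apart. In fact the degrees must also occupy many of the scales in between. Define
\[ \nu(G|N)=\text{the least number of real intervals $[y,y^2]$, with $y\ge1$, whose union contains $\cd(G|N)$.}\]

\begin{theorem}\label{scales}
There is an absolute constant $C$ such that every solvable normal subgroup $N$ of a finite group $G$ satisfies $\dl(N)\le C\cdot\nu(G|N)$. If $N$ is nilpotent, then $\dl(N)\le 8\cdot\nu(G|N)$.
\end{theorem}

\begin{remark}
Clearly $\nu(G|N)\le|\cd(G|N)|$, and $\nu(G|N)$ exceeds by at most one the number of values of $\lfloor\log\log\chi(1)\rfloor$ for nonlinear $\chi\in\Irr(G|N)$. Thus, at the cost of a constant factor, one may count these values instead of the degrees themselves in Taketa's inequality. Example \ref{ex3} shows that the exponent 2 in $[y,y^2]$ cannot be replaced by any function of $y$ tending to infinity.
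\end{remark}

These theorems do not settle the logarithmic conjecture. They do confirm it for all solvable groups whose degree sets have no large gaps.

\begin{corollary}\label{gaps}
Let $G$ be a nonabelian solvable group with nonlinear degrees $f_1<\dots<f_s$. If $g\ge1$ and $f_{i+1}\le f_1^{\,g}f_i$ for all $i<s$, then $\dl(G)\le5\log_9(gs)+C$ for an absolute constant $C$.
\end{corollary}

To describe the proofs, suppose every character in $\Irr(G|N)$ has degree at least $\mu$. Our argument has four steps.
\begin{enumerate}
\item[(a)] If $N$ acts on a chief factor $V$ with derived length $\delta\ge1$, then $\log|V|$ is at least a constant times the \emph{product} $9^{\delta/5}\log\mu$.
\item[(b)] The same estimate holds for every section of $N$. We prove this by cutting a chief series into at most seven blocks.
\item[(c)] Applying (b) to $N$ modulo an abelian subgroup of small index gives Theorem \ref{spread}.
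\item[(d)] The set $\cd(G|N)$ falls into clusters separated by wide gaps. Each gap determines a normal subgroup, and the quotients of the resulting series may be treated one at a time using (c). This gives Theorem \ref{scales}.
\end{enumerate}
The classification of finite simple groups is not used.

\section{Preliminaries}

We collect here the known results on which we rely. It is convenient to set
\[ \kappa=9^{1/5}\qquad\text{and}\qquad \Lambda(x)=5\log_9x,\]
so that $\kappa^{\Lambda(x)}=x$. Observe that $\kappa<2$, and that $\kappa^3<4$ since $9^3<4^5$.

\subsection{Derived length of linear groups and stability groups}

The following is due to Newman \cite{Newman}, and sharpens earlier work of Dixon \cite{Dixon}.

\begin{theorem}\label{newman}
There is an absolute constant $c_1\ge0$ such that every solvable subgroup of $\GL_n(\FF)$, over any field $\FF$, has derived length at most $\Lambda(n)+c_1$.
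\end{theorem}

We also need a standard fact about groups which stabilize a series.

\begin{lemma}\label{stability}
Suppose a group $K$ acts on a group $X$ by automorphisms, and let $X=X_0\ge\dots\ge X_r=1$ be a series of $K$-invariant normal subgroups. If $K^{(i)}$ acts trivially on every factor of the series and $2^j\ge r$, then $K^{(i+j)}$ acts trivially on $X$.
\end{lemma}

\begin{proof}
Set $X_t=1$ for $t>r$ and work in $X\rtimes K$. If $A\le K$ has $[X_t,A]\le X_{t+a}$ for all $t$, then $[X_t,A']\le X_{t+2a}$ for all $t$ by the three subgroups lemma. Hence $[X_t,K^{(i+j)}]\le X_{t+2^j}$ by induction on $j$.
\end{proof}

\subsection{Abelian subgroups of small index}

\begin{lemma}\label{abelian}
Let $N$ be a finite solvable group whose irreducible characters all have degree at most $b$. Then $N$ has a characteristic abelian subgroup $A$ with $|N:A|\le b^{15}$. If $N$ is nilpotent, one can take $|N:A|\le b^8$.
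\end{lemma}

\begin{proof}
Let $F$ be the Fitting subgroup of $N$. Gluck \cite{Gluck2} proved that $|N:F|\le b^{13/2}$. The irreducible characters of the nilpotent group $F$ have degree at most $b$, so by a theorem of Isaacs and Passman \cite[Theorem 12.26]{Ibook}, $F$ has an abelian subgroup of index at most $b^4$. The Chermak--Delgado theorem \cite[Theorem 1.41]{FGT} states that a finite group with an abelian subgroup of index $k$ has a characteristic abelian subgroup of index at most $k^2$. Applying this to $F$ gives $A$.
\end{proof}

\section{Results}

We carry out steps (a)--(d) in order, and finish with the examples. Until the end of the proof of Proposition \ref{key} we assume:
\begin{equation}\label{hyp}
\begin{array}{l}
\text{$N$ is a solvable normal subgroup of a finite group $G$, and}\\
\text{$\mu\ge2$ is a real number with $\chi(1)\ge\mu$ for all $\chi\in\Irr(G|N)$.}
\end{array}
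\end{equation}
By a \emph{section} we mean a quotient $X=X_1/X_2$, where $X_2\le X_1\le N$ and both $X_i$ are normal in $G$. The group $G$ acts on $X$ by conjugation. We write $\delta(X)$ for the least $j\ge0$ such that $N^{(j)}$ acts trivially on $X$.

\subsection{Chief factors}

The lower bound on degrees enters only through the following observation.

\begin{lemma}\label{perm}
Suppose $N\le H\le G$, and $H$ acts on a finite set $\Omega$ in such a way that $N$ acts nontrivially. Then $|G:H||\Omega|>\mu$. In particular, $|X|>\mu$ for every section $X$ with $\delta(X)\ge1$.
\end{lemma}

\begin{proof}
Induce the permutation character of $\Omega$ to $G$. The result has degree $|G:H||\Omega|$ and contains the principal character. Its kernel does not contain $N$, so it also has a constituent in $\Irr(G|N)$.
\end{proof}

Theorem \ref{newman} and Lemma \ref{perm} bound $\log|V|$ from below, for a chief factor $V$, in terms of $\kappa^{\delta(V)}$ and $\log\mu$ separately. We show that the two bounds multiply. The description of primitive linear groups in Case 2 below is classical (see \cite{MW}); we prove what we need of it.

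\begin{proposition}\label{chief}
Let $c_2=40\kappa^{3+2c_1}$. If $V$ is a chief factor of $G$ inside $N$ and $\delta=\delta(V)\ge1$, then
\[ \kappa^{\delta}\log\mu\le c_2\log|V|.\]
\end{proposition}

\begin{proof}
If $\delta\le2$ this is immediate from Lemma \ref{perm}, so assume $\delta\ge3$.

The group $V$ is an irreducible $\FF_pG$-module for some prime $p$. Over the algebraic closure $\ov\FF_p$ it becomes a direct sum of Galois conjugate irreducible modules, each with the same kernel as $V$. Let $U$ be one of these and put $n=\dim U$, so that $n\le\log|V|$. Write $U$ as the module induced from a primitive irreducible module $W$ for a subgroup $H$, so that $n=|G:H|\dim W$. We will use twice that if a normal subgroup of $G$ lies in the inducing subgroup and acts trivially on the inducing module, then it acts trivially on the induced module.

\medskip
\emph{Case 1: $N\not\le H$.} Among the subgroups which contain $H$ but not $N$, choose $L$ maximal, and put $t=|G:L|$. Since $N$ acts nontrivially on the cosets of $L$ in $G$, we have $t>\mu$ by Lemma \ref{perm}.

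Every subgroup properly containing $L$ contains $LN$, so $LN$ acts primitively on the cosets of $L$ in $LN$. The image $\ov N$ of $N$ in this action is a nontrivial solvable normal subgroup. The last nontrivial term $E$ of its derived series is an abelian normal subgroup of a primitive group. It is therefore regular, self-centralizing, and elementary abelian, say of order $r^a\le t$ with $r$ prime. Thus $\ov N/E$ embeds in $\GL_a(\FF_r)$, and Theorem \ref{newman} shows that $N^{(i)}\le L$ for some
\[ i\le 1+\Lambda(\log t)+c_1.\]
Now $U$ is induced from an $L$-module of dimension $n/t$. By Theorem \ref{newman} again, $N^{(i+j)}$ acts trivially on this module for some $j\le\Lambda(n/t)+c_1$. Hence $\delta\le i+j$, and so
\[ \kappa^\delta\log\mu\le\kappa^{1+2c_1}\cdot\log t\cdot\frac nt\cdot\log t\le2\kappa^{1+2c_1}n,\]
because $(\log x)^2\le2x$ for $x\ge1$.

\medskip
\emph{Case 2: $N\le H$.} Let $\ov N$ and $\ov H$ be the images of $N$ and $H$ in $\GL(W)$. Then $\delta=\dl(\ov N)$. Since $W$ is primitive, Clifford's theorem shows that every abelian normal subgroup of $\ov H$ consists of scalars. Let $Z$ be the cyclic group of scalars in $\ov N$, and choose $A\vartriangleleft\ov H$ maximal subject to
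\[ Z\le A\le\ov N\qquad\text{and}\qquad A'\le Z.\]
The center of $A$ is abelian and normal in $\ov H$, so it equals $Z$. Commutation therefore defines an injective homomorphism $A/Z\to\Hom(A/Z,Z)$, and this map is bijective because $Z$ is cyclic. It also follows that representatives of distinct cosets of $Z$ in $A$ are eigenvectors in $\mathrm{End}(W)$, for the conjugation action of $A$, belonging to distinct characters. They are thus linearly independent, and $|A/Z|\le(\dim W)^2$.

We claim that the centralizer of $A/Z$ in $\ov N$ is $A$. Let $B=C_{\ov N}(A)$. If $B>Z$, let $B_0/Z$ be the last nontrivial term of the derived series of $B/Z$. Then $AB_0$ is normal in $\ov H$ and $(AB_0)'\le Z$, so maximality gives $B_0\le A\cap B=Z$, a contradiction. Hence $B=Z$. An element of $\ov N$ which centralizes $A/Z$ acts on $A$ through an element of $\Hom(A/Z,Z)$, and hence in the same way as some element of $A$. It therefore lies in $AB=A$, proving the claim.

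Since $\delta\ge3$, we have $\ov N\ne A$. So $N$ acts nontrivially on the $H$-set $A/Z$, and Lemma \ref{perm} gives
\begin{equation}\label{mu} \mu<|G:H|(\dim W)^2\le n^2.\end{equation}
Let $\ell$ be the composition length of $A/Z$, so that $1\le\ell\le2\log n$. The group $A/Z$ has an $\ov N$-invariant series with at most $\ell$ factors, each elementary abelian of rank at most $\ell$. By Theorem \ref{newman} and Lemma \ref{stability}, the group $\ov N^{(j)}$ centralizes $A/Z$ for some $j\le\Lambda(\ell)+c_1+\log\ell+1$. This subgroup then lies in $A$, so $\delta\le j+2$. As $\kappa<2$, we obtain $\kappa^\delta\le\kappa^{3+c_1}\ell^2$. Combined with (\ref{mu}), this yields
\[ \kappa^\delta\log\mu\le8\kappa^{3+c_1}(\log n)^3\le40\kappa^{3+c_1}n,\]
because $(\log x)^3\le5x$ for $x\ge1$.
\end{proof}

\subsection{Arbitrary sections}

One might expect the passage from chief factors to arbitrary sections to increase the coefficient of the logarithm in our final bound. It does not, because $\kappa^3<4$. The argument is modeled on the reduction from reducible to irreducible linear groups in \cite{Dixon,Newman}.

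\begin{proposition}\label{section}
Let $c_3=\kappa^3c_2$. Every section $X$ with $\delta(X)\ge1$ satisfies
\[ \kappa^{\delta(X)}\log\mu\le c_3\log|X|.\]
\end{proposition}

\begin{proof}
We use induction on $|X|$. Put $h=\log|X|$, let $X=X_0>\dots>X_r=1$ be a $G$-chief series of $X$, and put $x_i=\log|X:X_i|$. For each of the three numbers $u\in\{h/4,\,h/2,\,3h/4\}$, mark one factor $X_{i-1}/X_i$ with $x_{i-1}\le u\le x_i$.

The unmarked factors form at most four runs of consecutive factors. If such a run makes up the section $Y=X_a/X_{a'}$, then the open interval $(x_a,x_{a'})$ contains none of the three numbers $u$, so $\log|Y|\le h/4$. Thus $X$ has a $G$-invariant series with at most seven factors $Y$, each of which is a chief factor or has $\log|Y|\le h/4$.

Choose among these a factor $Y$ with $\delta(Y)$ as large as possible. By Lemma \ref{stability} we have $\delta(X)\le\delta(Y)+3$. There are three possibilities.
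\begin{enumerate}
\item[(1)] If $\delta(Y)=0$, then $\kappa^{\delta(X)}\log\mu\le\kappa^3h$ by Lemma \ref{perm} applied to $X$.
\item[(2)] If $\delta(Y)\ge1$ and $Y$ is a chief factor, then $\kappa^{\delta(X)}\log\mu\le\kappa^3c_2h$ by Proposition \ref{chief}.
\item[(3)] If $\delta(Y)\ge1$ and $\log|Y|\le h/4$, then $\kappa^{\delta(X)}\log\mu\le\kappa^3c_3h/4$ by induction.
\end{enumerate}
In each case the right side is at most $c_3h$.
\end{proof}

\subsection{Bounds in terms of the extreme degrees}

\begin{proposition}\label{key}
Assume (\ref{hyp}), and suppose $b\ge\mu$ is such that every irreducible character of $N$ has degree at most $b$. Put $x=\log b/\log\mu$ and $c_4=\Lambda(15c_3)+2$. Then
\[ \dl(N)\le\Lambda(x)+c_4.\]
If $N$ is nilpotent, then $\dl(N)<\log x+7$.
\end{proposition}

\begin{proof}
Take $A$ as in Lemma \ref{abelian}. It is normal in $G$, so $X=N/A$ is a section. Put $\delta=\delta(X)$. We have $\kappa^\delta\le15c_3x$; this holds by Proposition \ref{section} if $\delta\ge1$, and trivially if $\delta=0$. Since $N^{(\delta)}$ centralizes $N/A$, we have $N^{(\delta+1)}\le A$. Therefore $\dl(N)\le\delta+2\le\Lambda(x)+c_4$.

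Now let $N$ be nilpotent, so that $|X|\le b^8$. We may assume that $X$ has nilpotence class $c\ge1$. For $1\le i<c$, the group $N$ acts nontrivially on the section $\gamma_i(X)/\gamma_{i+2}(X)$, which thus has order greater than $\mu$ by Lemma \ref{perm}. Using the odd values of $i$, we find that $\lfloor c/2\rfloor\log\mu\le8\log b$. Hence $c\le16x+1\le17x$. As $X^{(j)}\le\gamma_{2^j}(X)$ for all $j$, we have $\dl(X)\le1+\log c$, and so $\dl(N)\le2+\log(17x)<\log x+7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spread}]
The characters in $\Irr(G|N')$ are nonlinear, so $m\ge2$. Every nonprincipal irreducible character of $N'$ lies under one of them, and so has degree at most $b$. Apply Proposition \ref{key} to $N'$ with $\mu=m$, and note that $\dl(N)=\dl(N')+1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{ratio}]
We may assume $N$ is nonabelian. In the notation of Theorem \ref{spread} we have $b/m\le\rat(G)$ and $m\ge2$, so
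\[ \frac{\log b}{\log m}=1+\frac{\log(b/m)}{\log m}\le\log\bigl(2\,\rat(G)\bigr).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{gaps}]
The hypothesis gives $\log f_s\le(1+g(s-1))\log f_1\le gs\log f_1$. Apply Theorem \ref{spread} with $N=G$.
\end{proof}

\subsection{Clusters of degrees}

Let $N$ be any solvable normal subgroup of a finite group $G$. For real $y\ge1$, define
\[ N(y)=\{g\in N: g\in\ker\chi\text{ for all }\chi\in\Irr(G|N)\text{ with }\chi(1)\le y\}.\]
These normal subgroups of $G$ are the ones which occur in Taketa's argument. In general $N/N(y)$ may have irreducible characters of degree much larger than $y$. The next lemma shows that this cannot happen at a wide gap.

\begin{lemma}\label{gap}
If $\cd(G|N)$ has no element in the interval $(y,y^2]$, then every irreducible character of $N/N(y)$ has degree at most $y$.
\end{lemma}

\begin{proof}
Let $\Theta\subset\Irr(N)$ consist of the principal character and all characters lying under some $\chi\in\Irr(G|N)$ with $\chi(1)\le y$. Each element of $\Theta$ has degree at most $y$, and the sum of all of them is a faithful character of $N/N(y)$.

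Suppose $\theta_1,\theta_2\in\Theta$ are nonprincipal, lying under $\chi_1,\chi_2\in\Irr(G|N)$ of degree at most $y$. Any nonprincipal irreducible constituent $\theta$ of $\theta_1\theta_2$ lies under an irreducible constituent $\chi$ of $\chi_1\chi_2$. Then $\chi\in\Irr(G|N)$ and $\chi(1)\le y^2$. By hypothesis $\chi(1)\le y$, so $\theta\in\Theta$.

Thus $\Theta$ is closed under taking constituents of products. Every irreducible character of a finite group occurs in some power of any faithful character \cite[Theorem 4.3]{Ibook}, so $\Theta$ contains all of $\Irr(N/N(y))$.
\end{proof}

List the elements of $\cd(G|N)\setminus\{1\}$ in increasing order, and cut the list between consecutive terms $f<f'$ whenever $f'>f^2$. We call the resulting pieces the \emph{clusters} of $\cd(G|N)$. Let there be $t$ clusters, and write $m_j$ and $b_j$ for the least and greatest elements of the $j$th. Put $\epsilon=1$ if $1\in\cd(G|N)$, and $\epsilon=0$ otherwise.

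\begin{theorem}\label{clusters}
With this notation, and with $x_j=\log b_j/\log m_j$, we have
\[ \dl(N)\le\epsilon+\sum_{j=1}^t\bigl(\Lambda(x_j)+c_4\bigr).\]
If $N$ is nilpotent, then the $j$th summand may be replaced by $\lceil\log x_j\rceil+6$.
\end{theorem}

\begin{proof}
Set $b_0=1$ and $N_j=N(b_j)$, so that $N\ge N_0\ge\dots\ge N_t=1$. The quotient $N/N_0$ is abelian, and is trivial if $\epsilon=0$.

Fix $j\ge1$ and consider the normal subgroup $N_{j-1}/N_j$ of $G/N_j$. An irreducible character of $G/N_j$ whose kernel does not contain this subgroup belongs to $\Irr(G|N)$. It has degree greater than $b_{j-1}$ by the definition of $N_{j-1}$, and hence degree at least $m_j$. On the other hand, $\cd(G|N)$ has no element in $(b_j,b_j^2]$. By Lemma \ref{gap}, all irreducible characters of $N/N_j$ have degree at most $b_j$, and so the same is true of $N_{j-1}/N_j$.

Proposition \ref{key}, with $\mu=m_j$ and $b=b_j$, now bounds $\dl(N_{j-1}/N_j)$ by the $j$th summand in either form. Adding these bounds proves the theorem.
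\end{proof}

\begin{proof}[Proof of Theorem \ref{scales}]
Fix a covering of $\cd(G|N)$ by $\nu=\nu(G|N)$ intervals $[y,y^2]$. Two degrees $1<f<f'$ in the same interval have $f'\le f^2$, so each interval meets at most one cluster. The only interval which contains 1 is $[1,1]$. If $\nu_j\ge1$ is the number of intervals meeting the $j$th cluster, it follows that $\epsilon+\sum_j\nu_j\le\nu$.

The map $f\mapsto\log\log f$ sends the $j$th cluster to a set whose consecutive points differ by at most 1, and which is covered by $\nu_j$ intervals of length 1. Extending each of these intervals by one unit to the right covers the convex hull of the set. Hence $\log x_j\le2\nu_j$.

The $j$th summand in Theorem \ref{clusters} is therefore at most $\Lambda(4)\nu_j+c_4\le(4+c_4)\nu_j$. If $N$ is nilpotent, it is at most $2\nu_j+6\le8\nu_j$.
\end{proof}

\subsection{Sharpness}

Our first examples are the iterated wreath products familiar from the study of solvable linear and permutation groups \cite{Dixon,Newman}.

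\begin{example}\label{ex1}
Let $B$ be the affine group $\mathrm{AGL}_2(\FF_3)$, acting on the nine points of $\FF_3^2$. It has order 432, and $B^{(4)}$ is the group $T$ of translations. Define $W_0=1$ and $W_k=W_{k-1}\wr B$.

We check that $\dl(W_k)=5k$. This is clear for $k=1$, so let $k\ge2$. Let $s,t$ be a basis of $T$, and view $a\in W_{k-1}$ as an element of the base group supported at the point 0. The normal subgroup $W_k^{(4)}$ contains $T$, and so also contains $[a,t]$. Hence $W_k^{(5)}$ contains
\[ [[a,t],s]=(a^t)^{-1}\,a\,(a^s)^{-1}\,a^{ts}.\]
The four factors are supported at distinct points, so this element has coordinate $a$ at the point 0. Thus $W_k^{(5)}$ lies in the base group and projects onto $W_{k-1}$, which gives $\dl(W_k)=5+\dl(W_{k-1})$.

Since $|W_k|=432^{(9^k-1)/8}$ and $b(W_k)^2<|W_k|$, we have $\log b(W_k)<9^k$. As $m(W_k)\ge2$, it follows that for $k\ge1$
\[ \frac{\log b(W_k)}{\log m(W_k)}<9^k,\qquad \log\bigl(2\,\rat(W_k)\bigr)<9^k,\qquad \nu(W_k|W_k)\le1+\lceil k\log9\rceil.\]
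The first inequality shows that the general bound in Theorem \ref{spread} is sharp up to its additive constant. The third shows that the linear growth in Theorem \ref{scales} cannot be improved.
\end{example}

\begin{proof}[Proof of the lower bound in Theorem \ref{ratio}]
If $\log(2r)<9$, take $G=S_3$. Otherwise let $k\ge1$ be maximal with $9^k\le\log(2r)$. Then $\rat(W_k)\le r$ and $\dl(W_k)=5k>5\log_9\log(2r)-5$.
\end{proof}

\begin{example}\label{ex2}
For $d\ge2$, a Sylow 2-subgroup $P$ of the symmetric group on $2^d$ letters has derived length $d$ and order $2^{2^d-1}$. Hence $\log b(P)/\log m(P)<2^{d-1}$. The bound for nilpotent groups in Theorem \ref{spread} is therefore also sharp up to its additive constant.
\end{example}

\begin{example}\label{ex3}
Let $K(y)$ be any function tending to infinity with $y$. The unitriangular group $\UT_n(q)$ has derived length $\lceil\log n\rceil$ and order $q^{n(n-1)/2}$, and its degrees are powers of $q$ by a theorem of Isaacs \cite{I95}. Given $n$, choose $q$ so large that $K(q)\ge n^2$. All nonlinear degrees of $\UT_n(q)$ then lie in the single interval $[q,q^{K(q)}]$. So Theorem \ref{scales} becomes false, even for $p$-groups, if the intervals $[y,y^2]$ are replaced by $[y,y^{K(y)}]$.
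\end{example}

\end{document}
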